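\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pin}{pin}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oN}{\mathbb{N}}
\newcommand{\Is}{\mathcal{I}^s}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the minor theorem for the\\
stable inertia set of a signed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A signed graph $(G,\Sigma)$ consists of a loopless graph $G$, possibly with
parallel edges, and a set $\Sigma$ of edges declared odd. It prescribes signs
for the off-diagonal entries of a real symmetric matrix. Its stable inertia set
records the numbers of positive and negative eigenvalues of the matrices that
obey these signs and have the Strong Arnold Property. Arav, Hall, Li, and
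van der Holst showed how the stable inertia set of a minor, suitably translated,
lies inside that of the whole signed graph. The minor-monotonicity of the
parameters $\mu$, $\nu$, and $\xi$ follows from their theorem. We give a short
proof of the theorem in which all deletions and contractions are handled at
once, by one change of variables and one use of the Implicit Function Theorem.
\end{abstract}

\noindent keywords: signed graph, inertia, minor, Strong Arnold Property\newline
MSC: 05C22, 05C50, 05C83, 15A63

\section{Introduction}

Let $G$ be a graph on the vertices $1,\ldots,n$; it may have parallel edges and
it has no loops. Choosing a set $\Sigma\subseteq E(G)$ of \emph{odd} edges, and
calling the remaining edges \emph{even}, turns $G$ into a \emph{signed graph}
$(G,\Sigma)$. A real symmetric $n\times n$ matrix $A$ belongs to $S(G,\Sigma)$
when, for all $i\neq j$, the entry $A_{i,j}$ is
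\begin{itemize}
\item zero, if no edge joins $i$ and $j$,
\item negative, if $i$ and $j$ are adjacent and every edge joining them is even,
\item positive, if $i$ and $j$ are adjacent and every edge joining them is odd.
\end{itemize}
All other entries, including those on the diagonal, are unrestricted. Such a
matrix has the \emph{Strong Arnold Property} (SAP) if no nonzero symmetric
matrix $X$ with $AX=0$ vanishes on the diagonal and at all pairs of adjacent
vertices. Write $\pin(A)=(p,q)$ when $A$ has $p$ positive and $q$ negative
eigenvalues. The \emph{stable inertia set} of $(G,\Sigma)$, introduced by Arav,
Hall, Li, and van der Holst \cite{AHLH}, is
\begin{equation*}
\Is(G,\Sigma)=\{\pin(A)\mid A\in S(G,\Sigma),\ A\text{ has the SAP}\}.
\end{equation*}
The union of these sets over all $\Sigma\subseteq E(G)$ is denoted by $\Is(G)$.

Three well-known parameters can be read off from these sets, each as a maximum
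of the nullity $n-p-q$. For Colin de Verdi\`ere's $\mu(G)$ \cite{CdV90} the
maximum is over the pairs $(p,q)\in\Is(G,\emptyset)$ with $q=1$. For his
$\nu(G)$ \cite{CdV98} it is over the pairs in $\Is(G)$ with $q=0$. For the
parameter $\xi(G)$ of Barioli, Fallat, and Hogben \cite{BFH} it is over all of
$\Is(G)$. None of the three increases when $G$ is replaced by a minor. The main
theorem of \cite{AHLH}, which is Theorem~\ref{thm:main} below, is a common
refinement of these facts.

The proof in \cite{AHLH} first translates the SAP into a condition on the
kernel, and then into the surjectivity of the derivative of a Schur complement
map. It continues with separate constructions for an isolated vertex, a deleted
edge, and a contracted edge, the last of which needs a second Schur complement.
The proof for $\mu$ by van der Holst, Lov\'asz, and Schrijver \cite{HLS} has the
same three cases and uses transversal intersections of manifolds. Recent proofs
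of related theorems, such as those of Oba and Tanigawa \cite{OT} and of Abiad
et al.\ \cite{ACFHLS}, also treat deletion and contraction by separate lemmas.

Our proof passes from the minor to the whole graph in one step. It uses no Schur
complements, no manifolds, and no perturbation theory of eigenvalues. The idea
can be seen on a single even edge $uv$. Give this edge the large weight
$\eps^{-2}$, so that it contributes $\eps^{-2}(x_u-x_v)^2$ to the quadratic
form, and substitute $x_v=x_u+\eps y_v$. The large term becomes $y_v^2$, and at
$\eps=0$ the other terms no longer distinguish $u$ from $v$. The limit is
therefore a quadratic form of the contracted graph plus one new square. In the
new variables, undoing a contraction is an ordinary small perturbation, just
like adding an edge.

Two ingredients come from earlier work. The view of a minor as a limit, with
weights tending to zero on deleted edges and to infinity on contracted edges, is
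due to Colin de Verdi\`ere \cite{CdV90,CdV98}; in \cite{CdV98} the limit is
taken in a Lagrangian Grassmannian. The use of the map $P\mapsto P^TAP$ in place
of a manifold of matrices of fixed rank follows Fallat, Hall, Lin, and Shader
\cite{FHLS}, and Lemma~\ref{lem:perturb} is a version of their argument with a
parameter. What we add is the substitution~\eqref{eq:subst}. It keeps the limit
a finite matrix of the same order, so that this one lemma proves the whole
theorem.

We end this section with some notation. The space $S_n$ of real symmetric
$n\times n$ matrices carries the inner product $\langle A,X\rangle=\Tr(AX)$. We
write $\oN^2_k$ for the set of pairs of nonnegative integers with sum $k$, and
sets of pairs are added elementwise. To \emph{contract} an edge is to identify
its ends and discard the resulting loops, the edge itself among them. The edges
that survive keep their parity.

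\section{Weighted sums and the Strong Arnold Property}\label{sec:weights}

In this section, we express the SAP in terms of weights and show that it
survives small perturbations. Let $K=(K_g)_{g\in Z}$ be a finite family of
matrices in $S_n$, and for $w\in\oR^Z$ put $K(w)=\sum_{g\in Z}w_gK_g$. We call
$w$ \emph{stable for $K$} if the only $X\in S_n$ satisfying
\begin{equation}\label{eq:stable}
K(w)X=0\qquad\text{and}\qquad\langle K_g,X\rangle=0\quad\text{for all }g\in Z
\end{equation}
is $X=0$.

A signed graph $(G,\Sigma)$ gives such a family $L$, indexed by
$Z=V(G)\cup E(G)$, in the way familiar from weighted Laplacians. Put
$\sigma_g=-1$ if $g$ is an odd edge, and $\sigma_g=1$ if $g$ is an even edge or
a vertex. For a vertex $v$, and for an edge $e$ with ends $u$ and $v$, define
$L_v,L_e\in S_n$ by
\begin{equation*}
x^TL_vx=x_v^2,\qquad x^TL_ex=\sigma_e(x_u-x_v)^2.
\end{equation*}

\begin{lemma}\label{lem:weights}
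The matrices in $S(G,\Sigma)$ are exactly the sums $L(w)$ with $w_e>0$ for every
edge $e$. Such a sum has the SAP if and only if $w$ is stable for $L$.
\end{lemma}
\begin{proof}
For $i\neq j$, the $(i,j)$ entry of $L(w)$ is the total weight of the odd edges
joining $i$ and $j$ minus that of the even ones. With positive edge weights this
takes exactly the values allowed in $S(G,\Sigma)$, and the vertex weights then
adjust the diagonal freely. Next, $\langle L_v,X\rangle=X_{v,v}$ and
$\langle L_e,X\rangle=\sigma_e(X_{u,u}+X_{v,v}-2X_{u,v})$. So $X$ is orthogonal
to every $L_g$ if and only if it vanishes on the diagonal and at all adjacent
pairs.
\end{proof}

Apart from Sylvester's Law of Inertia, the only result we quote is the
following.

\begin{thm}[Implicit Function Theorem]\label{thm:ift}
Let $U$ and $W$ be finite-dimensional real vector spaces, and let
$F:\oR\times U\to W$ be continuously differentiable. If $F(0,u_0)=0$ and the
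derivative of $F(0,\cdot)$ at $u_0$ is surjective, then there is a continuous
function $u(\eps)$, defined for $\eps$ near $0$, with $u(0)=u_0$ and
$F(\eps,u(\eps))=0$.
\end{thm}

This is the textbook statement \cite[Theorem~9.28]{Rudin}, applied after
restricting the second variable to $u_0+U'$, where $U'$ is a complement of the
kernel of the derivative.

\begin{lemma}\label{lem:perturb}
Let $K^\eps=(K^\eps_g)_{g\in Z}$ be a finite family in $S_n$ whose entries are
polynomials in $\eps$, and let $w$ be stable for $K^0$. Then for all $\eps$ near
$0$ there is a vector $w^\eps$, stable for $K^\eps$, such that
$\pin(K^\eps(w^\eps))=\pin(K^0(w))$ and $w^\eps\to w$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Put $B=K^0(w)$ and define $F:\oR\times\oR^Z\times\oR^{n\times n}\to S_n$ by
\begin{equation*}
F(\eps,z,P)=K^\eps(z)-P^TBP.
\end{equation*}
Consider a zero $(\eps,z,P)$ of $F$ with $P$ invertible, and write
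$C=K^\eps(z)=P^TBP$. At this point, the derivative of $F$ with respect to
$(z,P)$ sends the direction $(\dot z,PY)$ to $K^\eps(\dot z)-Y^TC-CY$. The inner
product of this matrix with $X\in S_n$ is
\begin{equation*}
\sum_{g\in Z}\dot z_g\langle K^\eps_g,X\rangle-2\Tr(Y^TCX).
\end{equation*}
It vanishes for all $\dot z$ and $Y$ exactly when $CX=0$ and $X$ is orthogonal
to every $K^\eps_g$. Thus the derivative is surjective if and only if $z$ is
stable for $K^\eps$.

In particular, the derivative is surjective at the zero $(0,w,I)$.
Theorem~\ref{thm:ift} gives zeros $(\eps,w^\eps,P_\eps)$ that tend to $(0,w,I)$
as $\eps\to0$. Invertibility and surjectivity are open conditions, so for small
$|\eps|$ the matrix $P_\eps$ is invertible and the derivative is still
surjective. Hence $w^\eps$ is stable for $K^\eps$, and
$K^\eps(w^\eps)=P_\eps^TBP_\eps$ has the inertia of $B$.
\end{proof}

\section{The stable inertia set under deletion and contraction}\label{sec:main}

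We now prove the theorem of Arav, Hall, Li, and van der Holst.

\begin{thm}[{\cite[Section~4]{AHLH}}]\label{thm:main}
Let $(G,\Sigma)$ be a signed graph on $n$ vertices. Suppose that $(H,\Omega)$
results from contracting $s$ even and $t$ odd edges in a signed subgraph
$(G',\Sigma\cap E(G'))$ that has $m$ vertices. Then
\begin{equation*}
\Is(H,\Omega)+\oN^2_{n-m}+\{(s,t)\}\subseteq\Is(G,\Sigma).
\end{equation*}
\end{thm}
\begin{proof}
Let $A\in S(H,\Omega)$ have the SAP, and let $(a,b)\in\oN^2_{n-m}$. We construct
a matrix $M\in S(G,\Sigma)$ with the SAP such that
$\pin(M)=\pin(A)+(a+s,b+t)$. Let $L$ and $L^H$ be the families of $(G,\Sigma)$
and $(H,\Omega)$ defined in Section~\ref{sec:weights}.

The contracted edges form a forest on $V(G')$ whose components correspond to the
vertices of $H$. Choose a root in each component and use it as the name of that
vertex of $H$. In this way $V(H)\subseteq V(G)$ and $E(H)\subseteq E(G)$, and we
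may assume that the roots are $1,\ldots,h$. Let $v>h$. If $v\in V(G')$, let $v'$
be the parent of $v$ in the forest and let $f_v$ be the forest edge $vv'$. If
$v\notin V(G')$, let $f_v=v$. Then $f_{h+1},\ldots,f_n$ is a list, without
repetition, of the contracted edges and the deleted vertices.

Define a linear substitution $x=Q_\eps y$, working outward from the roots, by
\begin{equation}\label{eq:subst}
x_v=\begin{cases}
y_v & \text{if $v$ is a root},\\
x_{v'}+\eps y_v & \text{if $v\in V(G')$ is not a root},\\
\eps y_v & \text{if $v\notin V(G')$}.
\end{cases}
\end{equation}
The entries of $Q_\eps$ are polynomials in $\eps$. For $\eps\neq0$ the equations
can be solved for $y$, so $Q_\eps$ is invertible. For $g\in V(G)\cup E(G)$ and
$\eps\neq0$, put
\begin{equation*}
K^\eps_g=\eps^{d_g}\,Q_\eps^TL_gQ_\eps,\qquad\text{where}\quad
d_g=\begin{cases}
0 & \text{if $g\in V(H)\cup E(H)$},\\
-2 & \text{if $g=f_v$ for some $v>h$},\\
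1 & \text{otherwise}.
\end{cases}
\end{equation*}
If $g=f_v$, then \eqref{eq:subst} gives $x^TL_gx=\sigma_g\eps^2y_v^2$, so
$K^\eps_g$ does not depend on $\eps$. Hence every $K^\eps_g$ is a polynomial in
$\eps$ and extends to $\eps=0$. At $\eps=0$ the substitution reads $x_v=y_r$ for
each $v\in V(G')$, where $r$ is the root of the component containing $v$.
Writing $\bar y=(y_1,\ldots,y_h)^T$, we obtain
\begin{equation}\label{eq:limit}
y^TK^0_gy=\begin{cases}
\bar y^TL^H_g\bar y & \text{if $g\in V(H)\cup E(H)$},\\
\sigma_gy_v^2 & \text{if $g=f_v$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}

By Lemma~\ref{lem:weights}, $A=\sum_{g\in V(H)\cup E(H)}w_gL^H_g$ with positive
weights on the edges. Extend $w$ to $V(G)\cup E(G)$ by giving the weight $-1$ to
$b$ of the deleted vertices and the weight $1$ to everything that remains. All
edge weights are positive, and by \eqref{eq:limit}
\begin{equation*}
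K^0(w)=\begin{bmatrix}A&0\\0&D\end{bmatrix},
\end{equation*}
where $D$ is diagonal, with $1$ occurring $a+s$ times on its diagonal and $-1$
occurring $b+t$ times. Moreover, $w$ is stable for $K^0$. Indeed, let $X\in S_n$
satisfy \eqref{eq:stable} for $K^0$. As $D$ is invertible, $X$ vanishes outside
its leading $h\times h$ block $X_1$. This block satisfies $AX_1=0$, and it is
orthogonal to every $L^H_g$ by \eqref{eq:limit}. Since $A$ has the SAP, $X_1=0$.

Apply Lemma~\ref{lem:perturb}, and fix $\eps>0$ so small that $w^\eps_e>0$ for
every edge $e$ of $G$. Write $Q=Q_\eps$ and let
\begin{equation*}
M=\sum_{g\in V(G)\cup E(G)}\eps^{d_g}w^\eps_gL_g.
\end{equation*}
Then $M\in S(G,\Sigma)$ by Lemma~\ref{lem:weights}. Since
$Q^TMQ=K^\eps(w^\eps)$, we have
\begin{equation*}
\pin(M)=\pin(K^0(w))=\pin(A)+(a+s,b+t).
\end{equation*}
Finally, suppose that $X\in S_n$ satisfies $MX=0$ and is orthogonal to every
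$L_g$. For $X'=Q^{-1}X(Q^{-1})^T$ we get
\begin{equation*}
K^\eps(w^\eps)X'=Q^TMX(Q^{-1})^T=0\quad\text{and}\quad
\langle K^\eps_g,X'\rangle=\eps^{d_g}\langle L_g,X\rangle=0
\end{equation*}
for all $g$. As $w^\eps$ is stable for $K^\eps$, it follows that $X'=0$, and so
$X=0$. Thus $M$ has the SAP.
\end{proof}

The subgraph theorem of \cite{AHLH} is the case $s=t=0$, and its contraction
theorem is the case $G'=G$, $s+t=1$. The known consequences for graphs follow at
once.

\begin{cor}[\cite{AHLH}]\label{cor:graphs}
If a minor $H$ of $G$ has $k$ vertices fewer than $G$, then
\begin{equation*}
\Is(H)+\oN^2_k\subseteq\Is(G)\qquad\text{and}\qquad
\Is(H,\emptyset)+\{(k,0)\}\subseteq\Is(G,\emptyset).
\end{equation*}
\end{cor}
\begin{proof}
Let $H$ be obtained by contracting $j$ edges in a subgraph that omits $k-j$
vertices of $G$. Every pair in $\oN^2_k$ can be written as $(a,b)+(s,t)$ with
$a+b=k-j$ and $s+t=j$. Given $\Omega\subseteq E(H)$, let $\Sigma$ consist of
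$\Omega$ and $t$ of the contracted edges, and apply Theorem~\ref{thm:main}. For
the second inclusion, take $\Omega=\emptyset$ and $b=t=0$.
\end{proof}

\begin{cor}[\cite{CdV90,CdV98,BFH}]
The parameters $\mu$, $\nu$, and $\xi$ are minor-monotone.
\end{cor}
\begin{proof}
In Corollary~\ref{cor:graphs}, adding $(k,0)$ to a pair changes neither the
number of negative eigenvalues nor the nullity.
\end{proof}

\end{document}
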